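\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbf{Q}}\def\Z{\mathbf{Z}}\def\C{\mathbf{C}}\def\A{\mathbf{A}}
\def\qp{\Q_p}\def\zp{\Z_p}\def\qpbar{\overline{\Q}_p}
\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}\def\GL{\mathrm{GL}}

\begin{document}

\title[Central values at non-ordinary primes]{Central $L$-values for $\GL_{2n}$ in cyclotomic towers at non-ordinary primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a unitary cohomological cuspidal representation of $\GL_{2n}$, of symplectic type and with more than one critical point. If $p$ is almost ordinary for $\pi$, we prove that $L(\frac12,\pi\otimes\chi)\neq0$ for all but finitely many Dirichlet characters $\chi$ of $p$-power conductor, and we determine the $p$-adic valuation of these numbers up to a bounded error. This extends a theorem of Dimitrov, Januszewski and Raghuram to primes at which the $p$-adic $L$-functions have infinitely many zeros.
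\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main result}\label{setting}
Let $p$ be a prime and $n\geq1$. We fix an isomorphism $\C\simeq\qpbar$ and write $v$ for the valuation on this field with $v(p)=1$. Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_{2n}(\A_\Q)$ with the following properties.

\begin{itemize}
\item $\pi$ is cohomological, of weight $\lambda_1\geq\dots\geq\lambda_{2n}$. Then $\lambda_i+\lambda_{2n+1-i}=0$.
\item $\pi$ is of symplectic type: it has a Shalika model with respect to a Hecke character $\eta$ of finite order.
\item $\pi_p$ is unramified.
\end{itemize}

The critical points of $L(s,\pi)$ are the numbers $j+\frac12$ with $j$ in
$$J=\{j\in\Z:\ |j|\leq\lambda_n\},\qquad\text{a set with } k=2\lambda_n+1 \text{ elements}.$$
Put $w_i=\lambda_i+n-i+\frac12$ and $w=w_1+\dots+w_n$. The $w_i$ decrease strictly, and $w_n=k/2$. Write $L(s,\pi_p)=\prod_{i=1}^{2n}(1-x_ip^{-s})^{-1}$. Because of the Shalika model \cite{AG}, the $x_i$ can be numbered so that
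$$x_ix_{2n+1-i}=\eta_p(p),\qquad v(x_1)\leq\dots\leq v(x_{2n}).$$
If $e_i$ is the $i$-th elementary symmetric function of the $x$'s, the numbers
$$a_i=p^{w_1+\dots+w_i}e_i\qquad(0\leq i\leq 2n)$$
are the normalised Hecke eigenvalues of $\pi$ at $p$. They are integral for $v$. The prime $p$ is called \emph{ordinary} if $v(a_n)=0$. We call it \emph{almost ordinary} if
$$v(a_n)>0,\qquad v(a_{n-1})=0,\qquad x_n\neq x_{n+1}.$$

\begin{remark}
The third condition follows from the first two when $p$ is unramified in the field of Hecke eigenvalues (Lemma \ref{slopes}). For $n=1$ we have $a_0=1$, and $\pi$ comes from a newform of weight $k+1$; every non-ordinary good prime at which the Hecke polynomial has distinct roots is then almost ordinary. For $n=2$, if $\pi$ is the transfer of a Siegel eigenform of genus two, the first two conditions say that the form is ordinary for the Klingen parabolic but not for the Siegel parabolic.
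\end{remark}

One expects that $L(\frac12,\pi\otimes\chi)\neq0$ for all but finitely many characters $\chi$ of $p$-power conductor. Two results are known in this direction.

\begin{itemize}
\item The assertion is true for $n=1$, by a theorem of Rohrlich \cite{Ro1,Ro2} (see \cite{Xu} for recent work over number fields).
\item It is true for every $n$ if $\lambda_n>0$ and $p$ is ordinary, by a theorem of Dimitrov, Januszewski and Raghuram \cite[Th.~A]{DJR}, which builds on work of Ash and Ginzburg \cite{AG}.
\end{itemize}

Januszewski \cite{Ja} has proved an analogue of the second result for $\GL_{n+1}\times\GL_n$, again at ordinary primes. Analytic methods give infinitely many non-vanishing Dirichlet twists for $\GL_3$ and $\GL_4$ \cite{Luo,RY}, but they average over the conductor and do not apply to the powers of a fixed prime. Our main result is the following.

\begin{theorem}\label{main}
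Suppose that $\lambda_n>0$ and that $p$ is almost ordinary for $\pi$. Then $L(\frac12,\pi\otimes\chi)\neq0$ for all but finitely many Dirichlet characters $\chi$ of $p$-power conductor. More precisely, if $\chi$ has conductor $p^t$, then
$$v\bigl(L(\tfrac12,\pi\otimes\chi)\bigr)=-wt+O(1)\qquad(t\to\infty),$$
uniformly in $\chi$.
\end{theorem}

Dividing the $L$-value by a period only changes the term $O(1)$. Together with \cite{DJR}, the theorem gives:

\begin{corollary}\label{cor}
Suppose that $\lambda_n>0$, that $p$ is unramified in the field of Hecke eigenvalues of $\pi$, and that at least one of $a_{n-1}$, $a_n$ is a unit. Then $L(\frac12,\pi\otimes\chi)\neq0$ for all but finitely many $\chi$ of $p$-power conductor.
\end{corollary}

Theorem \ref{totreal} is a version over totally real fields. We do not settle the question for all primes: if $a_{n-1}$ and $a_n$ both have positive valuation, our method fails, for the reason given in Remark \ref{limits}.

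\subsection{Zeros of $p$-adic $L$-functions and the case of one critical point}
In the ordinary case the $p$-adic $L$-function of $\pi$ is bounded. It is not zero, since it interpolates values in the region of absolute convergence, so it has finitely many zeros. This is the argument of \cite{DJR}.

At an almost ordinary prime, put
$$\alpha=p^wx_1\cdots x_{n-1}x_n,\qquad\beta=p^wx_1\cdots x_{n-1}x_{n+1}.$$
The construction of Barrera Salazar, Dimitrov and Williams \cite{BDW} provides two $p$-adic $L$-functions $\cL_\alpha$ and $\cL_\beta$. They are analytic functions on the space of continuous characters of $\zp^\times$, a finite union of open discs. Part a) below shows that the preceding argument cannot apply to them.

\begin{theorem}\label{zeros}
Under the hypotheses of Theorem \ref{main}, the following hold.

a) On each disc, $\cL_\alpha$ and $\cL_\beta$ have orders of growth exactly $v(\alpha)$ and $v(\beta)$, and each has infinitely many zeros.

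b) Only finitely many of these zeros are of the form $x\mapsto\chi(x)x^j$ with $\chi$ of finite order and $j\in\Z$, critical or not.

c) $\cL_\alpha$ and $\cL_\beta$ have only finitely many common zeros.
\end{theorem}

For forms of weight two, questions of this kind are studied in \cite{Po,Sp}. When $\lambda_n=0$ the centre is the only critical point, and we need one non-zero value to start with, as in the ordinary case \cite{AG}.

\begin{theorem}\label{minimal}
Suppose that $\lambda_n=0$, that $p$ is almost ordinary, and that $x_n/x_{n+1}$ is not a root of unity. Suppose that $L(\frac12,\pi\otimes\chi_0)\neq0$ for some non-trivial $\chi_0$ of $p$-power conductor. Then the conclusions of Theorem \ref{main} hold for the characters $\chi$ which agree with $\chi_0$ on the torsion subgroup of $\zp^\times$.
\end{theorem}

\subsection{Ingredients of the proof}
The hypothesis on $p$ gives the equality $v(\alpha)+v(\beta)=k$. For a fixed character $\psi$ of $p$-power order, consider the determinant
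$$W(\kappa)=\cL_\alpha(\kappa\psi)\cL_\beta(\kappa)-\cL_\alpha(\kappa)\cL_\beta(\kappa\psi).$$
At a critical character $\chi x^j$, the two functions are proportional, with a ratio which depends only on the disc and on the conductor of $\chi$. So $W$ vanishes at $\chi x^j$ whenever this conductor is large. These are the zeros of a product of $k$ logarithms, and $W$ grows no faster than such a product. If $W\neq0$, it therefore has only finitely many further zeros, counted with multiplicity.

Now $\chi\psi$ is a Galois conjugate of $\chi$ when the conductor is large. If $L(\frac12,\pi\otimes\chi)=0$, all four entries of the determinant vanish at $\chi$, and $W$ has a double zero there. This can happen only finitely often. The non-central critical values are used to find a $\psi$ with $W\neq0$.

A product of logarithms is also the determinant of Perrin-Riou's regulator \cite{PR}, and, up to elementary factors, of the logarithm matrices attached to non-ordinary modular forms \cite{Po,Sp,LLZ}. The count of zeros against growth is taken from that theory. Here the second row of the determinant is a twist of the first, and no Galois representation is needed. Section \ref{pairs} carries out the argument for an abstract pair of functions, and Section \ref{proofs} applies it to $\pi$.

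\subsection{Notation}
Put $q=p$ if $p$ is odd, $q=4$ if $p=2$, and $u=1+q$. Then $\zp^\times=\Delta\times u^{\zp}$, where $\Delta$ is the torsion subgroup. We define $\ell(x)\in\zp$ by $x\in\Delta u^{\ell(x)}$. A root of unity $\zeta\in\mu_{p^\infty}$ has \emph{level} $r$ if its order is $p^r$, and $\Phi_r$ is the $p^r$-th cyclotomic polynomial. Characters of finite order of $\zp^\times$ are identified with Hecke characters unramified outside $p\infty$. The letter $E$ denotes a finite extension of $\qp$, which we enlarge when necessary, and $|\cdot|=p^{-v(\cdot)}$. ``Almost all'' means all but finitely many.

\section{Preliminaries}

We collect here two elementary facts about analytic functions on the disc, and the result from \cite{BDW} that we use.

\subsection{Tempered functions}
Let $\cH$ be the ring of series $F(z)=\sum_i c_i(z-1)^i$, with $c_i\in E$, which converge on the disc $|z-1|<1$. For $r\geq0$ put
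$$\rho_r=p^{-1/p^r},\qquad\|F\|_r=\max_i|c_i|\rho_r^i.$$
This is the supremum norm on the closed disc $|z-1|\leq\rho_r$. It is multiplicative, and non-decreasing in $r$. That disc contains $\zeta u^s$ for every $s\in\zp$ and every $\zeta$ of level at most $r$.

For $h\geq0$, let $\cH_h$ be the space of $F\in\cH$ with $\|F\|_r=O(p^{rh})$. We say that $F$ has order of growth exactly $h$ if it lies in $\cH_h$ and in no $\cH_{h'}$ with $h'<h$. By the Weierstrass preparation theorem, a non-zero $F\in\cH$ has finitely many zeros in each closed disc, and it has finitely many zeros altogether if and only if $F\in\cH_0$. In the latter case $|F(z)|$ has a non-zero limit as $|z-1|\to1$.

\begin{lemma}\label{division}
Let $J$ be a set of $k\geq1$ integers. Let $F\in\cH_h$ be non-zero, and suppose that $F(\zeta u^j)=0$ for all $j\in J$ and almost all $\zeta\in\mu_{p^\infty}$. Then $h\geq k$. If $h=k$, there are a non-zero polynomial $P$ and a non-zero $B\in\cH_0$ such that
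$$P(z)F(z)=B(z)\prod_{j\in J}\log(u^{-j}z).$$
\end{lemma}

\begin{proof}
The zeros of the product of logarithms are the points $\zeta u^j$, and they are simple. Take $P=\prod_{j\in J}((u^{-j}z)^{p^a}-1)$ with $a$ so large that $PF$ vanishes at all of them. Then the quotient $B$ belongs to $\cH$.

The coefficient of $(z-1)^{p^r}$ in $\log(u^{-j}z)=\log z-j\log u$ is $\pm p^{-r}$, so $\|\log(u^{-j}z)\|_r\geq p^{r-1}$. Since $\|P\|_r\leq1$, we get $\|B\|_r=O(p^{r(h-k)})$. The sequence $\|B\|_r$ is positive and non-decreasing, which gives both assertions.
\end{proof}

\begin{lemma}\label{galois}
Let $\xi\in\mu_{p^\infty}$. If the level of $\zeta$ is large enough, in terms of $\xi$ and $E$, then $|F(\xi\zeta u^s)|=|F(\zeta u^s)|$ for all $F\in\cH$ and $s\in\zp$.
\end{lemma}

\begin{proof}
The image of $\mathrm{Gal}(\qpbar/E)$ under the cyclotomic character contains $1+p^a\zp$ for some $a\geq1$. If $\zeta$ has level $r>a$, every element of $\zeta\mu_{p^{r-a}}$ is therefore conjugate to $\zeta$ over $E$. For $r$ large, choose $\sigma\in\mathrm{Gal}(\qpbar/E)$ with $\sigma(\zeta)=\xi\zeta$. It is an isometry and fixes $u^s$, so it sends $F(\zeta u^s)$ to $F(\xi\zeta u^s)$.
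\end{proof}

A distribution $\mu$ on $\zp^\times$, with values in $E$, has \emph{order} $h$ if its norm on the Banach space of functions analytic on each class modulo $p^r$ is $O(p^{rh})$. If $\omega$ is a character of $\Delta$ and $|z-1|<1$, let $\kappa_{\omega,z}$ be the character $x\mapsto\omega(x)z^{\ell(x)}$ of $\zp^\times$. If $\mu$ has order $h$, then $z\mapsto\mu(\kappa_{\omega,z})$ belongs to $\cH_h$ \cite{AV,Vi}. Indeed, for $|z-1|\leq\rho_r$ the character $\kappa_{\omega,z}$ is analytic of norm $1$ on each class modulo $qp^{r+1}$.

\subsection{The $p$-adic $L$-functions of $\pi$}
Let $\pi$ be as in \S\ref{setting}. For a subset $S\subset\{1,\dots,2n\}$ with $n$ elements, put $\alpha_S=p^w\prod_{i\in S}x_i$. These numbers are the eigenvalues of the normalised operator $U_p$ on the vectors of $\pi_p$ fixed by the parahoric subgroup of type $(n,n)$. We write $\tau(\chi)$ for the Gauss sum of $\chi$.

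\begin{theorem}[Barrera Salazar, Dimitrov, Williams]\label{bdw}
Suppose that

a) $S$ contains exactly one of $i$ and $2n+1-i$, for each $i$;

b) $\alpha_{S'}\neq\alpha_S$ for every other subset $S'$ with $n$ elements;

c) $v(\alpha_S)<k$.

\noindent Then there is a distribution $\cL_S$ on $\zp^\times$, of order $v(\alpha_S)$ and with values in a finite extension of $\qp$, such that
$$\cL_S(\chi x^j)=c_S^{\pm}\,\alpha_S^{-t}\cdot d_j^{\pm}\,p^{t(w+nj-n/2)}\,\tau(\chi)^n\,L(j+\tfrac12,\pi\otimes\chi)$$
for all $j\in J$ and all $\chi$ of conductor $p^t$ with $t\geq1$. Here $\pm$ is the sign $(-1)^j\chi(-1)$. The constants $c_S^\pm$ and $d_j^\pm$ are non-zero and independent of $\chi$; the first is independent of $j$ and the second of $S$.
\end{theorem}

\begin{proof}
This is \cite[Th.~A]{BDW} over $\Q$, for characters ramified at $p$. By a) and b), the eigenvalue $\alpha_S$ defines a regular Shalika refinement \cite[Lemma~3.6]{DJR}. By c) its slope is non-critical, so the refinement is non-critical in the sense of \cite{BDW}. The constant $c_S^\pm$ contains the period. The constant $d_j^\pm$ is the archimedean factor, which is non-zero by \cite{Sun}.
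\end{proof}

\section{Balanced pairs of tempered functions}\label{pairs}

This section does not involve automorphic forms. We fix a set $J$ of $k\geq1$ integers and two elements $\alpha\neq\beta$ of $E$ such that
$$v(\alpha)>0,\qquad v(\beta)>0,\qquad v(\alpha)+v(\beta)=k.$$

\subsection{The twisted determinant}

\begin{definition}
A pair $(F,G)\in\cH_{v(\alpha)}\times\cH_{v(\beta)}$ is \emph{balanced} if there is $r_0\geq1$ such that
\begin{equation}\label{balance}
\alpha^rF(\zeta u^j)=\beta^rG(\zeta u^j)
\end{equation}
for all $j\in J$, all $r\geq r_0$ and all $\zeta$ of level $r$. For $\xi\in\mu_{p^\infty}$ we put
$$W_\xi(z)=F(\xi z)G(z)-F(z)G(\xi z).$$
The pair is \emph{non-degenerate} if $W_\xi\neq0$ for some $\xi$.
\end{definition}

\begin{proposition}\label{nondeg}
A balanced pair $(F,G)$ is non-degenerate in each of the following cases.

a) There is $j\in J$ such that $F(\zeta u^j)\neq0$ for almost all $\zeta$.

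b) $F\neq0$ and $\alpha/\beta$ is not a root of unity.
\end{proposition}

\begin{proof}
Put $\theta=\alpha/\beta\neq1$. If $\zeta$ and $\zeta'$ have levels $r,r'\geq r_0$ and $j\in J$, then \eqref{balance} gives
$$W_{\zeta'/\zeta}(\zeta u^j)=(\theta^r-\theta^{r'})\,F(\zeta u^j)\,F(\zeta'u^j).$$
In case a), the right side is non-zero for $r$ large and $r'=r+1$.

In case b), suppose that every $W_\xi$ is zero. The formula shows that, for each $j\in J$, there is at most one level $r\geq r_0$ at which some $F(\zeta u^j)$ is non-zero. Lemma \ref{division} then gives $v(\alpha)\geq k$, which contradicts $v(\beta)>0$.
\end{proof}

For the rest of the section, $(F,G)$ is a non-degenerate balanced pair. We fix $\xi$ such that $W=W_\xi$ is non-zero, and we enlarge $E$ so that it contains $\xi$.

\begin{proposition}\label{factor}
There are a non-zero polynomial $P$ and a non-zero $B\in\cH_0$ such that
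$$P(z)W(z)=B(z)\prod_{j\in J}\log(u^{-j}z).$$
In particular, almost all zeros of $W$ are of the form $\zeta u^j$ with $j\in J$.
\end{proposition}

\begin{proof}
If $\rho_r\geq|\xi-1|$, the map $z\mapsto\xi z$ preserves the disc $|z-1|\leq\rho_r$, and hence the norm $\|\cdot\|_r$. Thus $\|W\|_r\leq\|F\|_r\|G\|_r=O(p^{rk})$, so $W\in\cH_k$.

If the level of $\zeta$ is at least $r_0$ and larger than that of $\xi$, then $\xi\zeta$ and $\zeta$ have the same level, and \eqref{balance} gives $W(\zeta u^j)=0$ for $j\in J$. We can therefore apply Lemma \ref{division}. The last assertion holds because $B$ has finitely many zeros.
\end{proof}

\subsection{Values at the critical points}
The next result is a quantitative form of the argument with double zeros described in the introduction.

\begin{theorem}\label{bounded}
There is a constant $C\geq1$ such that
$$C^{-1}\leq|\alpha^rF(\zeta u^j)|\leq C$$
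for all $j\in J$, all large enough $r$ and all $\zeta$ of level $r$.
\end{theorem}

\begin{proof}
Put $f_r=\alpha^rF$ and $g_r=\beta^rG$. By the growth conditions, $\|f_r\|_r$ and $\|g_r\|_r$ are at most a constant $C_1$ independent of $r$. This gives the upper bound.

For the lower bound, take $r\geq r_0$ larger than the level of $\xi$, and put
$$\Phi_{r,J}(z)=\prod_{i\in J}\Phi_r(u^{-i}z).$$
The roots of this polynomial are the points $\zeta u^i$ with $\zeta$ of level $r$ and $i\in J$. They are simple and lie in the disc $|z-1|\leq\rho_r$. The leading coefficient is a unit, so
$$\|\Phi_{r,J}\|_r=\rho_r^{k(p-1)p^{r-1}}\geq p^{-k}.$$
By \eqref{balance} we can write $g_r=f_r+\Phi_{r,J}h_r$ with $h_r\in\cH$, and then $\|h_r\|_r\leq p^kC_1$. Since $\Phi_r(z)$ is a polynomial in $z^{p^{r-1}}$, we have $\Phi_{r,J}(\xi z)=\Phi_{r,J}(z)$. Substituting in the definition of $W$, we obtain
\begin{equation}\label{key}
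\frac{(\alpha\beta)^rW(z)}{\Phi_{r,J}(z)}=f_r(\xi z)h_r(z)-f_r(z)h_r(\xi z).
\end{equation}
Both sides are analytic. We evaluate them at $z_0=\zeta u^j$, with $\zeta$ of level $r$ and $j\in J$.

For $r$ large, Lemma \ref{galois} gives $|f_r(\xi z_0)|=|f_r(z_0)|$. So the right side of \eqref{key} has absolute value at most $p^kC_1|f_r(z_0)|$.

By Proposition \ref{factor}, the left side of \eqref{key} equals
$$\Bigl(\frac{\alpha\beta}{p^k}\Bigr)^r\,\frac{B(z)}{P(z)}\,\prod_{i\in J}\frac{p^r\log(u^{-i}z)}{\Phi_r(u^{-i}z)}.$$
The first factor is a unit. At $z_0$, the absolute value of the second factor has a non-zero limit as $r\to\infty$, because $|z_0-1|\to1$. For the remaining factors we use the identity of analytic functions
$$\frac{p^r\log y}{\Phi_r(y)}=\frac{\log(y^{p^r})}{y^{p^r}-1}\,\bigl(y^{p^{r-1}}-1\bigr)$$
at $y=\zeta u^{j-i}$. There $y^{p^r}$ lies in $1+q\zp$, a set on which the function $\log(Y)/(Y-1)$ takes unit values (its value at $1$ is $1$). Moreover $y^{p^{r-1}}$ is the product of a primitive $p$-th root of unity and an element of $1+q\zp$, so $v(y^{p^{r-1}}-1)=1/(p-1)$.

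Hence, for $r$ large, the absolute value of the left side of \eqref{key} at $z_0$ is at least a constant $c>0$ independent of $r$, $\zeta$ and $j$. We conclude that $|f_r(z_0)|\geq c/(p^kC_1)$.
\end{proof}

\subsection{The other zeros}

\begin{corollary}\label{other}
a) $F$ and $G$ have orders of growth exactly $v(\alpha)$ and $v(\beta)$, and each has infinitely many zeros.

b) Only finitely many of these zeros are of the form $\zeta u^s$ with $\zeta\in\mu_{p^\infty}$ and $s\in\zp$.

c) $F$ and $G$ have only finitely many common zeros.
\end{corollary}

\begin{proof}
The roles of $F$ and $G$ are symmetric, so in a) and b) we treat $F$. Note that $F\neq0$, since $W\neq0$.

a) If $F\in\cH_h$, then $W\in\cH_{h+v(\beta)}$. Lemma \ref{division} gives $h+v(\beta)\geq k$, that is, $h\geq v(\alpha)$. In particular $F\notin\cH_0$, so $F$ has infinitely many zeros.

b) The points $\zeta u^s$ with $\zeta$ of bounded level lie in a closed disc, where $F$ has finitely many zeros. Suppose that $F(z_0)=0$, with $z_0=\zeta u^s$ and $\zeta$ of large level. Then $s\notin J$ by Theorem \ref{bounded}. By Lemma \ref{galois} we also have $F(\xi z_0)=0$, so $W(z_0)=0$. Proposition \ref{factor} leaves finitely many possibilities for $z_0$.

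c) A common zero of $F$ and $G$ is a zero of $W$. With finitely many exceptions it is of the form $\zeta u^j$, and b) applies.
\end{proof}

\section{Proof of the main results}\label{proofs}

We return to the notation of \S\ref{setting}. It remains to attach balanced pairs to $\pi$ and to check that they are non-degenerate.

\subsection{Slopes at an almost ordinary prime}\label{slopesec}
Put
$$S_\alpha=\{1,\dots,n-1,n\},\qquad S_\beta=\{1,\dots,n-1,n+1\},$$
so that $\alpha=\alpha_{S_\alpha}$ and $\beta=\alpha_{S_\beta}$. Put also $\delta_i=\sum_{m\leq i}(v(x_m)+w_m)$.

\begin{lemma}\label{slopes}
Suppose that $v(a_{n-1})=0$ and $v(a_n)>0$.

a) We have $v(\alpha)+v(\beta)=k$ and $0<v(\alpha)\leq v(\beta)<k$.

b) If $S$ has $n$ elements and differs from $S_\alpha$ and $S_\beta$, then $v(\alpha_S)>v(\beta)$.

c) If the ramification index of $\qp(a_1,\dots,a_{2n})$ is odd, then $x_n\neq x_{n+1}$.
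\end{lemma}

\begin{proof}
The normalised Hecke operators preserve integral cohomology, so $v(a_i)\geq0$ (see \cite{La}). Thus the points $(i,v(e_i))$ lie on or above the polygon $H(i)=-(w_1+\dots+w_i)$, whose slopes increase strictly. Their lower convex hull is the Newton polygon $N(i)=v(x_1)+\dots+v(x_i)$. It follows that $\delta_i=N(i)-H(i)\geq0$, and that $\delta_i=0$ if $v(a_i)=0$. Conversely, if $\delta_i=0$ then $N$ has a vertex at $i$, because $H$ has one and $N\geq H$; so $v(e_i)=N(i)$ and $v(a_i)=0$. Our hypotheses therefore say that $\delta_{n-1}=0<\delta_n$.

Put $s=v(x_{n+1})=-v(x_n)\geq0$. Since $\delta_{n-1}=0$ and $w_n=k/2$, we have
$$v(\alpha)=\delta_n=k/2-s,\qquad v(\beta)=k/2+s.$$
As $\delta_n>0$ we get $s<k/2$, which proves a).

Assertion b) is empty for $n=1$. For $n\geq2$ we have
\begin{equation}\label{gap}
v(x_{n+2})=-v(x_{n-1})=w_{n-1}+\delta_{n-2}>k/2.
\end{equation}
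The set $S$ is obtained from $S_\alpha$ by exchanging some indices $\leq n$ for indices $>n$, and no exchange lowers the valuation. As $S\neq S_\alpha,S_\beta$, some exchange removes an index $\leq n-1$ or adds an index $\geq n+2$. By \eqref{gap}, it raises the valuation by more than $k/2+s$. This exceeds $2s=v(\beta)-v(\alpha)$, which proves b).

For c), let $E_0=\qp(a_1,\dots,a_{2n})$. Since $w_i\in\frac12+\Z$, the polynomial $\prod_i(X-p^{1/2}x_i)$ has coefficients in $E_0$. If $x_n=x_{n+1}$, then $s=0$, and by \eqref{gap} the number $p^{1/2}x_n$ is its only root of valuation $\frac12$. This root is then fixed by $\mathrm{Gal}(\qpbar/E_0)$, so the ramification index of $E_0$ is even.
\end{proof}

\subsection{Proof of Theorems \ref{main}, \ref{zeros} and \ref{minimal}}\label{end}
Suppose that $p$ is almost ordinary, so that $\alpha\neq\beta$. By Lemma \ref{slopes}, the sets $S_\alpha$ and $S_\beta$ satisfy the hypotheses of Theorem \ref{bdw}, and $\alpha$, $\beta$ satisfy those of Section \ref{pairs}. Let $\cL_\alpha$, $\cL_\beta$ be the two distributions and $c_\alpha^\pm$, $c_\beta^\pm$ their constants.

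Fix one of the finitely many characters $\omega$ of $\Delta$, let $\pm$ be the sign $\omega(-1)$, and put
$$F(z)=\frac{\alpha^{v(q)}}{c_\alpha^\pm}\,\cL_\alpha(\kappa_{\omega,z}),\qquad G(z)=\frac{\beta^{v(q)}}{c_\beta^\pm}\,\cL_\beta(\kappa_{\omega,z}).$$
For $E$ large enough, $F\in\cH_{v(\alpha)}$ and $G\in\cH_{v(\beta)}$.

Let $j\in J$ and let $\zeta$ have level $r\geq1$. Then $\kappa_{\omega,\zeta u^j}=\chi x^j$, where $\chi$ has finite order, $\chi(u)=\zeta$, and the conductor of $\chi$ is $p^t$ with $t=r+v(q)$. Theorem \ref{bdw} gives
\begin{equation}\label{interp}
\alpha^rF(\zeta u^j)=\beta^rG(\zeta u^j)=d_j^\pm\,p^{t(w+nj-n/2)}\,\tau(\chi)^n\,L(j+\tfrac12,\pi\otimes\chi).
\end{equation}
So the pair $(F,G)$ is balanced.

Suppose first that $\lambda_n>0$, so that $1\in J$. The Euler product of $L(s,\pi\otimes\chi)$ converges absolutely for $\mathrm{Re}(s)>1$ \cite{JS}, hence $L(\frac32,\pi\otimes\chi)\neq0$ for every $\chi$. By \eqref{interp} and Proposition \ref{nondeg}~a), the pair is non-degenerate, for every $\omega$.

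Theorem \ref{bounded}, applied with $j=0$, now shows that for $t$ large the number
$$p^{t(w-n/2)}\,\tau(\chi)^n\,L(\tfrac12,\pi\otimes\chi)$$
is non-zero and has bounded valuation. Summing over the cosets of $1+p^{\lceil t/2\rceil}\zp$ shows that $\tau(\chi)$ and $\tau(\chi^{-1})$ are divisible by $p^{\lfloor t/2\rfloor}$. Their product is $\pm p^t$, so $v(\tau(\chi))=t/2+O(1)$. This proves Theorem \ref{main}.

Theorem \ref{zeros} follows from Corollary \ref{other}, applied for each $\omega$. Corollary \ref{cor} follows from \cite[Th.~A]{DJR} if $v(a_n)=0$, and otherwise from Theorem \ref{main} and Lemma \ref{slopes}~c).

Finally, in the situation of Theorem \ref{minimal}, take $\omega=\chi_0|_\Delta$. Theorem \ref{bdw} gives $\cL_\alpha(\chi_0)\neq0$, so $F\neq0$. Since $\alpha/\beta=x_n/x_{n+1}$, Proposition \ref{nondeg}~b) shows that the pair is non-degenerate, and we conclude in the same way. \qed

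\begin{remark}\label{limits}
a) Theorem \ref{bounded} is false without the equality $v(\alpha)+v(\beta)=k$. For the pair $(F,G)$ above, the functions $F\log z$ and $G\log z$ satisfy the growth conditions and \eqref{balance} relative to $p\alpha$ and $p\beta$. They vanish at all the central points and at almost none of the other critical points. If $a_{n-1}$ is not a unit, then $v(\alpha)+v(\beta)=k+2\delta_{n-1}>k$, which is why the proof stops at almost ordinary primes.

b) The condition on $\alpha/\beta$ in Proposition \ref{nondeg}~b) is also needed. Take $J=\{0\}$, $\beta=-\alpha$ and $v(\alpha)=\frac12$, and let $F=G=\prod_{r\ \mathrm{odd}}(\Phi_r(z)/p)$ be one of Pollack's half-logarithms \cite{Po}. This pair is balanced, and it vanishes at every root of unity of odd level.
\end{remark}

\subsection{Totally real fields}
Let $K$ be a totally real field. Let $\pi$ be a unitary cuspidal representation of $\GL_{2n}(\A_K)$, of symplectic type, cohomological of weight $(\lambda_{\sigma,i})_{\sigma,i}$, and unramified above $p$. Let $\mathfrak p_0$ be a place with $K_{\mathfrak p_0}=\qp$, and let $\sigma_0$ be the corresponding embedding of $K$ in $\qpbar\simeq\C$. The definition of an almost ordinary prime applies to $\mathfrak p_0$, with the weight $\lambda_{\sigma_0}$.

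\begin{theorem}\label{totreal}
Suppose that $0<\lambda_{\sigma_0,n}\leq\lambda_{\sigma,n}$ for all $\sigma$, that $\pi$ is almost ordinary at $\mathfrak p_0$, and that at the other places above $p$ it is ordinary for the parabolic of type $(n,n)$, in the sense of \cite{DJR}. Then $L(\frac12,\pi\otimes(\chi\circ N_{K/\Q}))\neq0$ for almost all Dirichlet characters $\chi$ of $p$-power conductor.
\end{theorem}

\begin{proof}
By the hypothesis on the weight, the critical set is $J=\{j:|j|\leq\lambda_{\sigma_0,n}\}$. Define $\alpha$ and $\beta$ from $\pi_{\mathfrak p_0}$. Lemma \ref{slopes} applies to them and gives $v(\alpha)+v(\beta)=|J|$. At each other place above $p$, take the ordinary refinement, which is a regular Shalika refinement of slope zero \cite{DJR}. We obtain two refinements of $\pi$ of non-critical slope, which differ only at $\mathfrak p_0$.

By \cite[Th.~A]{BDW}, each has a $p$-adic $L$-function. This is a distribution on the Galois group of the maximal abelian extension of $K$ unramified outside $p\infty$, and its order of growth at each place above $p$ is the slope at that place. The images of these two distributions under the cyclotomic character are therefore distributions on $\zp^\times$ of orders $v(\alpha)$ and $v(\beta)$.

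Let $\chi$ have conductor $p^t$ with $t$ large. Then $\chi\circ N_{K/\Q}$ is ramified at all places above $p$, with conductor exponent $t$ at $\mathfrak p_0$. By the interpolation formula of \cite{BDW}, the values of the two distributions at $\chi x^j$, for $j\in J$, are $c_\alpha^\pm\alpha^{-t}$ and $c_\beta^\pm\beta^{-t}$ times one and the same non-zero multiple of $L(j+\frac12,\pi\otimes(\chi\circ N_{K/\Q}))$. As before, $c_\alpha^\pm$ and $c_\beta^\pm$ are non-zero and depend only on the sign $(-1)^j\chi(-1)$.

As in \S\ref{end}, we get a balanced pair for each $\omega$. It is non-degenerate because the values at $j=1$ are non-zero, and Theorem \ref{bounded} gives the result.
\end{proof}

\end{document}
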